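# When Continuity Implies Differentiability in Reconstructed Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinism in neuronal interval data has been sought with tests that need only continuity of the reconstructed dynamics, and with tests that need differentiability. Francis, So, Gluckman and Schiff found that the first kind often succeeds where the second fails. We determine when the two properties differ, for unlimited noise-free data from a smooth chaotic system. We assume a hyperbolic ergodic measure whose dimension-carrying Lyapunov exponents are simple. Let $D$ be the sum of its partial dimensions and $K$ the number of them that are nonzero. First, we prove that a reconstruction with $k>D$ delays is Lipschitz in a statistical sense, at typical points and scales. Second, we prove that it is then differentiable in the same sense if and only if $k\ge K$. Neither threshold involves the dimension of phase space. Under the Kaplan–Yorke formula, continuity therefore implies differentiability. In general the range $D<k<K$, where the dynamics is almost nowhere differentiable, can be arbitrarily long.

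PACS 05.45.Tp; 87.18.Sn

Delay coordinates make it possible to look for deterministic laws in a single measured sequence [1], including the intervals between neuronal discharges [2]. Such a law can be recognized in two ways. One can ask whether nearby delay vectors have nearby futures, which tests continuity [3]. One can also ask whether their differences obey a linear rule, which tests differentiability and underlies the extraction of periodic orbits [4,5].

Francis, So, Gluckman and Schiff [6] compared the two on bursting hippocampal slices. They checked differentiability by replacing fitted Jacobians with a null Jacobian. Every window containing a periodic orbit also showed continuity, but continuity occupied more than twice as much of the record. Their experiment leaves open whether such a gap must close when the data are long and clean.

Embedding theory gives a partial answer. For a typical observable, the next measurement is almost surely a function of the preceding $k$ when $k$ exceeds the dimension $D$ of the invariant measure, and it is not when $k<D$ [7,8]. Stronger dimension hypotheses give Hölder inverses for typical linear projections [9]. The best almost sure regularity theorem that we know for delay maps is due to Śpiewak [10]. On a phase space $M$, it gives a pointwise Lipschitz inverse when $k\ge\dim M$ and $k$ exceeds the dimension of the support. It gives a local diffeomorphism when $k>\dim M$. His recent analysis of false neighbors leaves the range $D<k<\dim M$ open [11]. For a network with many variables and a low-dimensional attractor, this is the relevant range. We find the exact threshold for differentiability within it.

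Let $M\subset\mathbb R^d$ be a compact smooth manifold without boundary, of diameter at most one. Let $T$ be a $C^2$ diffeomorphism of $M$, and $\mu$ an ergodic measure with positive entropy and no zero Lyapunov exponent. In the neuronal setting, $T$ models the passage from one burst onset to the next. Write $\lambda_1>\lambda_2>\cdots$ for the exponents and $E_j(x)$ for their Oseledets spaces. Logarithms are to base 2. The symbols $I(\cdot|\cdot)$ and $H(\cdot|\cdot)$ denote conditional information and entropy.

We use the following results of Ledrappier and Young [12]. For $\lambda_j>0$, put
$$W^j(x)=\{y:\ |T^{-n}y-T^{-n}x|\le 2^{-\lambda_jn+o(n)}\},\qquad W^0(x)=\{x\}.$$
For almost every $x$ this is an immersed manifold tangent to $E_1\oplus\dots\oplus E_j$. There are measurable partitions $\xi_j$, each refined by $\xi_{j-1}$ and by $T^{-1}\xi_j$, such that almost every atom $\xi_j(x)$ is a neighborhood of $x$ in $W^j(x)$. With $H_j=H(T^{-1}\xi_j|\xi_j)$ and $H_0=0$, the *partial dimension*
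$$\gamma_j=(H_j-H_{j-1})/\lambda_j$$
lies in $[0,\dim E_j]$. The conditional measures on $W^j$ have dimension $\gamma_1+\dots+\gamma_j$. Negative exponents are treated with $T^{-1}$, and the entropy formula gives $\sum_j\lambda_j\gamma_j=0$. Barreira, Pesin and Schmeling [13] proved that $\log\mu B(x,r)/\log r\to D$ almost everywhere, where $D=\sum_j\gamma_j$.

Call $j$ *active* if $\gamma_j>0$. We assume that each active $E_j$ is a line, spanned by a measurable unit vector $e_j(x)$. Put
$$K=\#\{j:\gamma_j>0\},\qquad V(x)=\bigoplus_{\gamma_j>0}E_j(x).$$
Thus $D\le K\le\dim M$.

Fix any $C^1$ function $h_0$ on $\mathbb R^d$. As in [1], the observable is $h=h_0+p$, with $p$ drawn uniformly from a ball in the space of polynomials of degree at most $2k+1$. The delay vector and the next measurement are
$$\phi=(h,h\circ T,\dots,h\circ T^{k-1}),\qquad g=h\circ T^k .$$

Draw $x$ from $\mu$. Draw a scale $r=2^{-s}$, with $s$ uniform on $\{1,\dots,L\}$. Then draw $y$ from $\mu$ conditioned on
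$$N(x,r)=\{y:\ |\phi(y)-\phi(x)|\le r\}.$$
By the ergodic theorem, this is the distribution of the $r$-neighbors of $\phi(x)$ in an infinite record. Write $\Delta g=g(y)-g(x)$, and similarly for other functions. Let $P_y$ denote probability over $y$ alone.

Let $\bar P$ and $\bar E$ denote the upper limits of probability and expectation as $L\to\infty$. A variable $X$ is $O_P(1)$ if $\bar P(|X|>C)\to0$ as $C\to\infty$. It is $o_P(1)$ if $\bar P(|X|>\delta)=0$ for every $\delta>0$. Shifting $s$ by a constant affects neither notion.

**Theorem 1.**

(a) *If $k>D$, then both $\Delta g/r$ and $r/\Delta g$ are $O_P(1)$.*

(b) *If $k>D$ and $k\ge K$, there is a measurable $A(p,x)\in\mathbb R^k$, independent of scale, such that $(\Delta g-A\cdot\Delta\phi)/r=o_P(1)$.*

(c) *If $k<K$, then for almost every fixed $p$,*
$$\lim_{\delta\to0}\ \bar E\,\sup_{A\in\mathbb R^k}P_y\{|\Delta g-A\cdot\Delta\phi|\le\delta r\}=0 .$$

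Part (a) is a sharp form of Kaplan's continuity criterion [3]: the separation of the futures has exactly the order of the neighborhood radius. The other parts decide the comparison with a null Jacobian. For $k>D$, consider the ratio of errors
$$|\Delta g|\,/\,|\Delta g-A\cdot\Delta\phi| .$$
If $k\ge K$, it diverges in probability. If $k<K$, it is $O_P(1)$ even when $A$ is refitted at every point and every scale.

For $k>D$ and almost every $p$, there is a prediction map $G$ with $G\circ\phi=g$ almost everywhere [7]. Call $G$ *approximately differentiable* at $\phi(x)$ along a set of scales if some $A$ gives $P_y\{|\Delta g-A\cdot\Delta\phi|>\delta r\}\to0$ along that set, for every $\delta>0$. Ordinary differentiability implies this along all scales.

**Corollary 1.** *Let $k>D$. For almost every $p$ and $\mu$-almost every $x$, the following holds. If $k\ge K$, then $G$ is approximately differentiable at $\phi(x)$ along a set of $s$ of upper density one. If $k<K$, then $G$ is not differentiable at $\phi(x)$, even approximately.*

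*Proof.* Let $k\ge K$. By (b) and Fatou's lemma, for almost every $(p,x)$ the average over $s\le L$ of $E_y\min(1,|\Delta g-A\cdot\Delta\phi|/r)$ has lower limit zero. The terms therefore tend to zero along a set of upper density one. If $k<K$, approximate differentiability along all scales on a set of positive measure would contradict (c). ∎

**Corollary 2.** *If $D$ equals the Kaplan–Yorke dimension [14], then $K=\lceil D\rceil$, so (b) holds for every $k>D$. On the other hand, for every $q$ there is a system with $D<1$ and $K=2q$.*

*Proof.* The Kaplan–Yorke dimension is the maximum of $\sum t_j$ subject to $0\le t_j\le\dim E_j$ and $\sum\lambda_jt_j\ge0$. A maximizer cannot have $t_i<\dim E_i$ and $t_l>0$ with $i<l$. Otherwise, moving a little weight from $l$ to $i$ makes the last constraint slack, and the sum can then be increased. If $(\gamma_j)$ is a maximizer, its nonzero entries are thus all equal to one, except possibly the last. Hence $K=\lceil D\rceil$.

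Next let $f$ be a surface diffeomorphism with a mixing measure $\mu_0$ of positive entropy and partial dimensions $\gamma^u,\gamma^s>0$. Take $T=f\times f^2\times\dots\times f^q$ and $\mu=\mu_0^{\otimes q}$. This measure is ergodic and has $2q$ distinct exponents. Its leaves and conditional measures are products, so each of $\gamma^u,\gamma^s$ occurs $q$ times. Thus $D=q(\gamma^u+\gamma^s)$ and $K=2q$. Markov measures of small entropy for a hyperbolic toral automorphism make $D<1$. ∎

The same construction applied to the natural measure of a planar hyperbolic attractor gives $D=q(1+\gamma^s)$ and $K=2q$. The gap therefore occurs for attractors as well.

Theorem 1 rests on a description of $\mu$ in small balls, which does not involve the observable.

**Theorem 2.**

(a) *For every $\varepsilon>0$,*
$$\Gamma=\sup_{n\ge0}\,2^{-n(D+\varepsilon)}\frac{\mu B(x,2^nr)}{\mu B(x,r)}=O_P(1).$$

(b) *If $y$ is drawn from $\mu$ conditioned on $B(x,r)$, then $\operatorname{dist}(y-x,V(x))/r=o_P(1)$.*

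The idea that data reveal only the directions carrying dimension goes back to Eckmann, Ruelle and collaborators [15]. Kempton described the small-scale structure of a class of planar self-affine measures [16]. Our proof pulls pieces of leaves back to thin needles. Ben Ovadia [17] used such sets to compute mass exponents within unstable leaves. We need them across a *bounded* range of scales in the ambient space, where we combine them with local entropy averages in the manner of Hochman and Shmerkin [18].

We begin with a standard covering estimate.

**Lemma 1.** *Let $F:M\to\mathbb R^n$ be Borel, and put $N_F(x,r)=\{y:|F(y)-F(x)|\le r\}$. For every Borel set $Y$ and every $C\ge1$,*
$$\int\frac{\mu(Y\cap N_F(x,Cr))}{\mu N_F(x,r)}\,d\mu(x)\le c(n,C)\,\mu(Y).$$

*Proof.* Exchange the integrals. For fixed $y$, split $N_F(y,Cr)$ into $c(n,C)$ pieces whose images have diameter at most $r$. The integral of $1/\mu N_F(x,r)$ over each piece is at most one. ∎

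In particular, enlarging a ball by a fixed factor multiplies its mass by $O_P(1)$.

Fix an active $j$ with $\lambda=\lambda_j>0$. Abbreviate $e=e_j$ and $\xi=\xi_j$, let $\mu_x$ be the conditional measure on $\xi(x)$, and put $a_n(x)=|DT^{-n}e(x)|$. The next lemma is a form of the transverse dimension estimate of [12]. We prove it in the coordinate that we need.

**Lemma 2.** *For almost every $x$ there is a real function $t(x,\cdot)$ on $W^j(x)$ such that*
$$T^{-n}y-T^{-n}x=t(x,y)\,DT^{-n}e(x)+o(a_n(x)).\tag{1}$$
*For $\mu_x$-almost every $y$, the ratio $a_n(y)/a_n(x)$ has a finite positive limit. For every $\varepsilon>0$ and almost every $x$,*
$$\sup_{\rho>0}\ \rho^{\,\varepsilon-\gamma_j}\,\mu_x\{y:|t(x,y)|\le\rho\}\,\mathbf 1_{\rho\le1}<\infty .\tag{2}$$

*Proof.* Write $x_n=T^{-n}x$ and $y_n=T^{-n}y$. Suppose that $|y_n-x_n|\le2^{-\beta n+o(n)}$ with $\beta>0$. Let $v_n$ be the orthogonal projection of $y_n-x_n$ to the tangent space at $x_n$. Both $v_n-(y_n-x_n)$ and $v_{n+1}-DT^{-1}v_n$ are $O(|y_n-x_n|^2)$.

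Write the $E_i$ component of $v_n$ as $DT^{-n}u_n^i$, with $u^i_n\in E_i(x)$. By Oseledets' theorem, $DT^{-n}$ scales $E_i(x)$ by $2^{-\lambda_in+o(n)}$, and the projections onto the $E_i(x_n)$ have norm $2^{o(n)}$. Hence
$$|u^i_{n+1}-u^i_n|\le2^{(\lambda_i-2\beta)n+o(n)}.$$
There are three cases.

- If $\lambda_i<\beta$, then $u_n^i\to0$. Summing the increments from $n$ to infinity bounds the component by $2^{-2\beta n+o(n)}$.
- If $\lambda_i=\beta$, then $u^i_n$ converges. The component differs from $DT^{-n}u^i_\infty$ by at most $2^{-2\beta n+o(n)}$.
- If $\lambda_i>\beta$, summing from zero bounds the component by $2^{-\min(\lambda_i,2\beta)n+o(n)}$.

Taking $\beta=\lambda$ proves (1). If $t(x,y)=0$, the decay rate improves to $\min(\lambda_{j-1},2\lambda)$, where $\lambda_0=\infty$. Repeating the argument raises it to $\lambda_{j-1}$. For $j=1$ this forces $y=x$, since $T$ is Lipschitz. Thus $t(x,\cdot)$ vanishes exactly on $W^{j-1}(x)$.

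For $z,z'\in W^j(x)$, Eq. (1) gives
$$|z_n-z'_n|/a_n(x)\to|t(x,z)-t(x,z')| .$$
This limit is nonzero for some pair, because $W^j(x)\ne W^{j-1}(x)$. Comparing it with the same limit based at $y$, and exchanging $x$ and $y$, proves the assertion about $a_n(y)/a_n(x)$. We also obtain
$$|t(Tx,Ty)|=|DTe(x)|\,|t(x,y)|.\tag{3}$$

Choose measurably a base point $o$ in each atom of $\xi$, at which these conclusions hold. The tubes $\tau_\rho(x)=\{y\in\xi(x):|t(x,y)|\le\rho\}$ are then preimages under $t(o,\cdot)$ of intervals centered at $t(o,x)$. The level sets of this function form the measurable partition $\zeta(x)=\xi(x)\cap W^{j-1}(x)$. It satisfies $T^{-1}\zeta=\zeta\vee T^{-1}\xi$. Put
$$q_\rho(x)=-\log\frac{\mu_x\big(\tau_\rho(x)\cap(T^{-1}\xi)(x)\big)}{\mu_x(\tau_\rho(x))}.$$

Differentiation of measures on the line gives $q_\rho\to q_0=I(T^{-1}\zeta|\zeta)$ almost everywhere. In an atom $C$ of $T^{-1}\xi$, the Besicovitch covering theorem bounds the $\mu_x$-measure of $\{\sup_\rho q_\rho>u\}$ by $\min(\mu_x(C),c2^{-u})$. Integrating in $u$ and summing over $C$ shows that $\sup_\rho q_\rho$ is integrable, because $H_j<\infty$.

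We claim that $\int q_0\,d\mu\le H_{j-1}$. This is clear for $j=1$. For $j>1$, each atom of $\zeta$ is, modulo null sets, a countable union of atoms of $\xi_{j-1}$, since the latter have interior in the leaf. Thus $I(\xi_{j-1}|\zeta)$ is finite almost everywhere, and
$$I(T^{-n}\zeta|\zeta)\le I(\xi_{j-1}|\zeta)+I(T^{-n}\xi_{j-1}|\xi_{j-1}).$$
The first and last expressions are Birkhoff sums. Dividing by $n$ proves the claim.

Let $S_n(x)=\log|DT^ne(x)|$. Equation (3) and invariance give
$$\mu_x\big(\tau_\rho(x)\cap(T^{-1}\xi)(x)\big)=2^{-I(T^{-1}\xi|\xi)(x)}\,\mu_{Tx}\big(\tau_{\rho2^{S_1(x)}}(Tx)\big).$$
Iterating this identity yields
$$-\log\mu_x(\tau_\rho(x))\ge\sum_{l<n}\Big[I(T^{-1}\xi|\xi)-q_{\rho2^{S_l(x)}}\Big](T^lx).$$
Fix $\delta,\rho_0>0$ and take $n=\lfloor(1-\delta)\lambda^{-1}\log(1/\rho)\rfloor$. For small $\rho$, all the radii in the sum are below $\rho_0$. The ergodic theorem gives
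$$\liminf_{\rho\to0}\frac{\log\mu_x(\tau_\rho(x))}{\log\rho}\ge\frac{1-\delta}{\lambda}\Big(H_j-\int\sup_{\rho\le\rho_0}q_\rho\,d\mu\Big).$$
Letting $\rho_0$ and $\delta$ tend to zero bounds the left side below by $\gamma_j$. This proves (2). ∎

We now decompose $\mu$, at each scale, into needles pointing in a prescribed active direction.

**Lemma 3.** *For each active $j$ there are measurable partitions $\eta_s$, with conditional measures $\nu_x=\nu_x^{j,s}$, having the following properties. If $z$ is drawn from $\nu_x$, then*
$$U=(z-x)/r=u\,e_j(x)+o_P(1),$$
*where $u$ and $1/u$ are $O_P(1)$. Moreover, for every $\varepsilon>0$,*
$$\lim_{\rho\to0}\bar P\big\{\nu_x(|U|\le\rho)>\rho^{\gamma_j-\varepsilon}\big\}=0 .\tag{4}$$

*Proof.* Replacing $T$ by $T^{-1}$ if necessary, assume that $\lambda=\lambda_j>0$. Let the integer $b\ge1$ bound the increments of $S_n$, and let $n(x,s)$ be the first $n$ with $S_n(x)\ge s$. Then $s\le S_{n(x,s)}(x)<s+b$ and $n(x,s)\ge s/b$. For given $x$, each $n$ serves at most $b$ values of $s$. With probability tending to one, $n(x,L)\le2L/\lambda$.

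Write $n=n(x,s)$, and put $z$ in $\eta_s(x)$ if $n(z,s)=n$ and $T^nz\in\xi(T^nx)$. Set $x'=T^nx$ and $z'=T^nz$. The law of $z'$ is $\mu_{x'}$ conditioned on the event $n(T^{-n}z',s)=n$. Call the probability of that event $w$. Let $\mu^{(2)}$ be the law of a pair $(x',z')$ with $x'$ drawn from $\mu$ and $z'$ from $\mu_{x'}$.

We first show that $1/w=O_P(1)$. Fix $n$ and $x'$, and write $w_s$ for the probability just defined. By Lemma 2,
$$\sigma(x',z')=\sup_l|\log(a_l(z')/a_l(x'))|$$
is finite almost everywhere. Since $S_n(T^{-n}z')=-\log a_n(z')$, the points with $\sigma\le C$ together contribute to at most $2C+2b+1$ values of $s$. Any point contributes to at most $b$. Hence
$$\sum_sw_s\mathbf 1_{w_s\le w_0}\le(2C+2b+1)w_0+b\,\mu_{x'}(\sigma>C).$$
The integral of the left side over $x'$ equals $\sum_s\mu\{n(x,s)=n,\ w\le w_0\}$. Summing over $n\le2L/\lambda$ and dividing by $L$ gives
$$\bar P(w\le w_0)\le\tfrac2\lambda\big[(2C+2b+1)w_0+b\,\mu^{(2)}(\sigma>C)\big].$$
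Choosing $C$ large and then $w_0$ small proves the assertion.

For a measurable set $Y$ of pairs, the same summation gives
$$\bar P\{(x',z')\in Y\}\le\bar P(w\le w_0)+\frac{2b}{\lambda w_0}\,\mu^{(2)}(Y).$$
Thus every almost everywhere finite function of $(x',z')$ is $O_P(1)$. If $R_l(x',z')\to0$ almost everywhere, then $R_{n(x,s)}=o_P(1)$, by Egorov's theorem and $n(x,s)\ge s/b$.

Equation (1) now reads
$$U=\pm2^{\,s-S_n(x)}\big[t(x',z')e(x)+R_n\big],$$
with $R_n=o_P(1)$ and $2^{-b}<2^{s-S_n(x)}\le1$. This gives the stated form of $U$, with $u=O_P(1)$. By (2), for small $\rho$,
$$\nu_x(|U|\le\rho)\le w^{-1}\mu_{x'}(|t|\le2^{b+1}\rho)+\nu_x(|R_n|>2^b\rho)\le O_P(1)\,\rho^{\gamma_j-\varepsilon/2}+o_P(1),$$
where the $O_P(1)$ factor does not depend on $\rho$. This proves (4). Since $\gamma_j>0$, it also gives $1/u=O_P(1)$. ∎

The needles obstruct any linear law that misses an active direction. Put $\psi=(\phi,g)$.

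**Lemma 4.** *Fix $h$ and a compact set $\mathcal C$ of unit vectors in $\mathbb R^{k+1}$. Suppose that for almost every $z$, no $v\in\mathcal C$ is orthogonal to $d\psi_zV(z)$. Then*
$$\lim_{\delta\to0}\bar E\,\sup_{v\in\mathcal C}P_y\{|v\cdot\Delta\psi|\le\delta r\}=0 .$$

*Proof.* The number $c(z)=\min_{v\in\mathcal C}\max_j|v\cdot d\psi_ze_j(z)|$ is positive almost everywhere. For $z'$ drawn from $\nu_z^{j,s}$, Lemma 3 gives
$$(\psi(z')-\psi(z))/r=u\,d\psi_ze_j(z)+o_P(1),$$
with $u$ and $1/u$ both $O_P(1)$. Call $z$ *good* at scale $s$ if $c(z)\ge c_0$ and, for every active $j$,

- $\nu_z^{j,s}\{|\psi(z')-\psi(z)|\le Cr\}\ge\frac12$;
- $\nu_z^{j,s}\{|v\cdot(\psi(z')-\psi(z))|\le2\delta r\}\le\varepsilon'$ for every unit $v$ with $|v\cdot d\psi_ze_j(z)|\ge c_0$.

Given $\varepsilon$, we can choose $c_0$ and $C$ so that, for every $\varepsilon'$ and all sufficiently small $\delta$, the points that are not good have $\bar P$ at most $\varepsilon$.

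Fix $x$, $s$ and $v$, and let $Y=\{y\in N(x,r):|v\cdot\Delta\psi|\le\delta r\}$. Each good $z\in Y$ has an index $j$ with $|v\cdot d\psi_ze_j(z)|\ge c_0$. The $j$th needle through $z$ gives mass at most $\varepsilon'$ to $Y$, and at least $\frac12$ to $N(x,(C+1)r)$. Integrating over such needles and summing over $j$, we obtain
$$\mu(Y)\le\mu\big(N(x,r)\setminus\{\text{good}\}\big)+2K\varepsilon'\,\mu N(x,(C+1)r).$$
This bound does not depend on $v$. Divide by $\mu N(x,r)$ and apply Lemma 1 with $F=\phi$. The upper limit in question is at most $c(k,1)\varepsilon+2K\varepsilon'c(k,C+1)$. Let $\varepsilon'\to0$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 1(c).* Since $\mu$ is ergodic with positive entropy, almost every point is nonperiodic. Polynomials of degree $2k+1$ can take arbitrary values and gradients at $k+1$ distinct points. At a nonperiodic $z$, the covectors $d(h\circ T^l)_z$, $0\le l\le k$, can therefore be prescribed independently by varying $p$. Fubini's theorem shows that for almost every $(p,z)$,
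$$\text{any }\min(n,K)\text{ of any }n\le k+1\text{ of these covectors are independent on }V(z).\tag{5}$$

If $k<K$, then $d\psi_z$ maps $V(z)$ onto $\mathbb R^{k+1}$. Lemma 4 applies with $\mathcal C$ the whole sphere. For $v=(-A,1)/\sqrt{1+|A|^2}$ we have $|v\cdot\Delta\psi|\le|\Delta g-A\cdot\Delta\phi|$, which proves (c). ∎

For any $k$, statement (5) also lets us take $\mathcal C=\{(0,\dots,0,1)\}$. Averaging the conclusion over $p$ gives $r/\Delta g=O_P(1)$, which is half of (a).

We next show that the needles account for all the local entropy of $\mu$, so that none remains for the directions outside $V$.

*Proof of Theorem 2.* Relabel the active indices as $1,\dots,K$. Choose a measurable linear isomorphism $\Phi_x$ of $\mathbb R^d$ that sends $e_j(x)$ to the $j$th coordinate vector. Require it to map $V(x)^\perp$ isometrically onto the span of the last $d-K$ coordinate vectors. Let $\kappa(x)=\max(\|\Phi_x\|,\|\Phi_x^{-1}\|)$.

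Fix an integer $m\ge1$. Choose a countable Borel partition $\mathcal A$, and matrices $\Psi_x$ constant on its atoms, with $\|\Psi_x\Phi_x^{-1}-\mathrm{Id}\|\le2^{-m}$. Put $X(x)=\Psi_xx+\omega$, where $\omega$ is an independent uniform point of $[0,1)^d$.

Let $\mathcal X^j_s$ partition $M$ according to the dyadic interval of length $2^{-s}$ containing the $j$th coordinate of $X$. Define $\mathcal Z_s$ in the same way from the last $d-K$ coordinates together, and put
$$\mathcal Q_s=\mathcal A\vee\mathcal Z_s\vee\mathcal X^1_s\vee\dots\vee\mathcal X^K_s .$$
Refine first $\mathcal Z$ and then $\mathcal X^1,\dots,\mathcal X^K$ from level $s$ to level $s+m$. The chain rule gives
$$J=I(\mathcal Q_{s+m}|\mathcal Q_s)=J_0+J_1+\dots+J_K,\qquad J_0=I(\mathcal Z_{s+m}|\mathcal Q_s),$$
with all terms nonnegative. In this proof every $O_P(1)$ bound is uniform in $m$, and $L\to\infty$ is always taken before $m\to\infty$.

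We claim that for $j\ge1$ and $\varepsilon>0$,
$$\lim_{m\to\infty}\bar P\{J_j<m(\gamma_j-\varepsilon)\}=0 .\tag{6}$$
Let $\mathcal B$ be the join of $\mathcal Q_s$, $\mathcal Z_{s+m}$ and all $\mathcal X^l_{s+m}$ with $l\ne j$. For a countable partition $\alpha$ and $\sigma$-fields $\mathcal F\subset\mathcal F'$, summing over the atoms of $\alpha$ gives $E\,2^{I(\alpha|\mathcal F')-I(\alpha|\mathcal F)}\le1$. Conditioning further on $\mathcal B$ and on the $j$th needle therefore yields
$$J_j\ge\log\nu_x(\mathcal B(x))-\log\nu_x(\mathcal Q_{s+m}(x))-O_P(1).$$
The cell $\mathcal Q_{s+m}(x)$ lies within $2\sqrt d\,\kappa(x)2^{-m}r$ of $x$. By (4), the second term is at least $m(\gamma_j-\varepsilon/2)$, outside an event whose $\bar P$ tends to zero with $m$. It remains to show that $1/\nu_x(\mathcal B(x))=O_P(1)$.

Draw $z$ from $\nu_x$. It has law $\mu$, and $|z-x|=o_P(1)$, so Lusin's theorem gives $\bar P(z\notin\mathcal A(x))=0$. When $z\in\mathcal A(x)$ we have $X(z)-X(x)=r\Psi_xU$. By Lemma 3, its $j$th coordinate is $O_P(1)r$ and its other coordinates are $O_P(1)2^{-m}r$.

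Given $\varepsilon'$, there is thus a constant $C$, independent of $m$, such that $z$ lies in one of $C$ atoms of $\mathcal B$ determined by $x$, outside an event of $\bar P$ at most $\varepsilon'$. Among these atoms, those of $\nu_x$-measure at most $\varepsilon'/C$ have total measure at most $\varepsilon'$. Hence
$$\bar P\{\nu_x(\mathcal B(z))\le\varepsilon'/C\}\le2\varepsilon'.$$
Since $\nu_x=\nu_z$ and $z$ has the same law as $x$, we may replace $\mathcal B(z)$ by $\mathcal B(x)$. This proves (6).

On each atom of $\mathcal A$ of positive measure, the normalized measure has local dimension $D$, and $X$ is an affine isomorphism. By Young's theorem [19], the entropy of $\mathcal Q_s$ on that atom is $Ds+o(s)$. Telescoping in $s$ shows that the mean of $J$ on the atom tends to $mD$. Since conditional entropies of $\mathcal Q_{s+m}$ given $\mathcal Q_s$ are at most $dm$, dominated convergence gives $EJ\to mD$. Together with (6) and $\sum\gamma_j=D$, this yields
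$$\bar E\,J_0=o(m)\qquad(m\to\infty).\tag{7}$$

To pass from cells to balls we use
$$\log\frac{\mu\mathcal Q_s(x)}{\mu B(x,r)}=O_P(1).\tag{8}$$
The upper bound follows from $\mathcal Q_s(x)\subset B(x,2\sqrt d\,\kappa r)$ and Lemma 1. For the lower bound, exchanging integrals as in Lemma 1 gives
$$\int_{\kappa\le C}\frac{\mu(B(x,r)\cap\mathcal A(x))}{\mu\mathcal Q_s(x)}\,d\mu(x)\le(4C+2)^d .$$
By the density theorem, the numerator is asymptotic to $\mu B(x,r)$.

To prove (a), put $f(s)=-\log\mu B(x,2^{-s})$. This function is nondecreasing and vanishes for $s\le0$. Let $\chi(s)=f(s+m)-f(s)-mD$. By (6) and (8), the negative part of $\chi$, which is at most $mD$, satisfies $\bar E\chi_-=o(m)$. On the other hand, $f(s)/s\to D$ gives $L^{-1}\sum_{s\le L}\chi(s)\to0$ for almost every $x$. The averages of $\chi_+$ and $\chi_-$ over $s\le L$ therefore differ by a quantity tending to zero.

Apply the discrete Hardy–Littlewood maximal inequality to $\chi_+$ on each residue class modulo $m$. It gives
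$$\bar P\Big\{\sup_{i\ge1}\frac1i\sum_{l=1}^i\chi_+(s-lm)>\varepsilon m\Big\}\le\frac{o(m)}{\varepsilon m}.$$
Outside this event, taking $i=\lceil n/m\rceil$ gives $f(s)-f(s-n)\le(n+m)(D+\varepsilon)$ for every $n\ge0$. Thus $\Gamma\le2^{m(D+\varepsilon)}$ there. As $m$ is arbitrary, (a) follows.

To prove (b), fix $n$ and take $m$ to be a multiple of $n$. Conditioning decreases entropy, so
$$H(\mathcal Z_{s+m}|\mathcal Q_s)\ge\sum_{i<m/n}H(\mathcal Z_{s+(i+1)n}|\mathcal Q_{s+in}).$$
By (7), it follows that
$$\bar E\,I(\mathcal Z_{s+n}|\mathcal Q_s)\to0\qquad(m\to\infty).\tag{9}$$

Fix another integer $l\ge1$, and draw $y$ from $\mu$ on $B(x,2^{-l}r)$. By the density theorem, $\bar P(y\notin\mathcal A(x))=0$. Because the grid is randomly shifted, the inclusion
$$B(x,2^{-l}r)\cap\mathcal A(x)\subset\mathcal Q_s(x)$$
fails with conditional probability at most $4d\kappa(x)2^{-l}$. When it holds, the probability that $y$ lies in $\mathcal A(x)\setminus\mathcal Z_{s+n}(x)$ is at most
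$$I(\mathcal Z_{s+n}|\mathcal Q_s)\,\frac{\mu\mathcal Q_s(x)}{\mu B(x,2^{-l}r)} .$$
Here we used $1-a\le-\log a$. The ratio is $O_P(1)$ by (8) and Lemma 1, so by (9) this bound tends to zero in probability as $m\to\infty$. For $y\in\mathcal A(x)\cap\mathcal Z_{s+n}(x)$,
$$\frac{\operatorname{dist}(y-x,V(x))}{2^{-l}r}\le\sqrt d\,2^{\,l-n}+\kappa(x)2^{-m}.$$
Choosing $l$, then $n$, then $m$ large proves (b). ∎

Finally we must exclude false neighbors, which are close in delay coordinates but much farther apart in $M$.

*Proof of Theorem 1(a) and (b).* Fix a nonperiodic $x$. For $y\ne x$, consider the linear map
$$p\longmapsto\Big(\frac{p(T^ly)-p(T^lx)}{|y-x|}\Big)_{0\le l<k}.$$
It maps onto $\mathbb R^k$, because $p$ can take arbitrary values at the points involved. If $y$ is not on the orbit of $x$, set $p(T^ly)=0$ and prescribe $p(T^lx)$. If $y=T^ix$, solve the equations successively along the orbit.

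Every limit of these maps as $y\to x$ has the form $p\mapsto(dp_{T^lx}DT^lv)_{l<k}$ with $|v|=1$, and is also onto. By compactness, their $k$th singular values are bounded below by a positive constant depending on $x$. As in [1], it follows that
$$P_p\{|\phi(y)-\phi(x)|\le r\}\le C(x)\,(r/|y-x|)^k .$$

Choose $\varepsilon$ with $D+\varepsilon<k$. Summing over dyadic shells gives
$$E_p\,\mu\{y\in N(x,r):|y-x|>2^ir\}\le C'(x)\,\Gamma\,2^{-i(k-D-\varepsilon)}\,\mu B(x,r).$$
Let $\Lambda\ge1$ bound the Lipschitz constant of $\phi$ for all $p$ in the ball. Then $N(x,r)\supset B(x,r/\Lambda)\cap M$. Lemma 1 and Theorem 2(a) show that, for $y$ drawn from $N(x,r)$,
$$(y-x)/r=O_P(1).\tag{10}$$
Since $g$ is Lipschitz, this completes (a).

For fixed $i$, the law of $y$ restricted to $B(x,2^ir)$ is at most $\mu B(x,2^ir)/\mu B(x,r/\Lambda)$ times the normalized measure on that ball. This factor is $O_P(1)$. Theorem 2(b) and (10) therefore give
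$$\operatorname{dist}(y-x,V(x))/r=o_P(1).$$
If $k\ge K$, statement (5) shows that $d\phi_x$ is injective on $V(x)$. Take $A$ to be the vector of least norm with $dg_x=A\cdot d\phi_x$ on $V(x)$. Taylor's formula gives
$$|\Delta g-A\cdot\Delta\phi|\le C(p,x)\operatorname{dist}(y-x,V(x))+o(|y-x|),$$
and the right side is $r\,o_P(1)$. This proves (b). ∎

Several limits of these results should be kept in view. Parts (a) and (b) average over the observable, the neighbors and the logarithm of the scale, and Corollary 1 is what we obtain for a fixed observable. They are weaker in form than the pointwise statements of [10], but they hold below $\dim M$, and (c) shows that the threshold in (b) is exact. We use neighborhoods of fixed radius, so we do not settle the nearest-neighbor problem posed in [11]. We have not treated multiple active exponents, zero exponents, or the borderline case $k=D=K$. The theorems concern typical points and say nothing about an individual periodic orbit. We have analyzed no recordings, and noise, short windows or nonstationarity may also account for the observations in [6].

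Within these limits, the relation between the two tests is determined (Table 1). Continuity needs more delays than the *sum* of the partial dimensions. Differentiability needs as many delays as the *number* of nonzero ones. Between these values a smooth deterministic system passes the continuity test, while no local Jacobian improves on the null Jacobian by more than a factor bounded in probability, however long the record. This failure disappears once the embedding dimension reaches $K$.

| Number of delays | Separation of futures of $r$-neighbors | Gain of best Jacobian over null Jacobian |
|---|---|---|
| $k<D$ | future not determined [8] | no linear law, by Theorem 1(c) |
| $D<k<K$ | exactly of order $r$ | bounded in probability |
| $k>D$ and $k\ge K$ | exactly of order $r$ | diverges in probability |

**Table 1.** Summary of results. Here $D$ is the sum of the partial dimensions and $K$ is the number that are nonzero. The middle row is empty when the Kaplan–Yorke formula holds.

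---

[1] F. Takens, Lecture Notes in Math. **898**, 366 (1981); T. Sauer, J. A. Yorke and M. Casdagli, J. Stat. Phys. **65**, 579 (1991), especially Lemma 4.2.

[2] T. Sauer, Phys. Rev. Lett. **72**, 3811 (1994).

[3] D. T. Kaplan, Physica D **73**, 38 (1994).

[4] L. M. Pecora, T. L. Carroll and J. F. Heagy, Phys. Rev. E **52**, 3420 (1995).

[5] P. So, E. Ott, S. J. Schiff, D. T. Kaplan, T. Sauer and C. Grebogi, Phys. Rev. Lett. **76**, 4705 (1996).

[6] J. T. Francis, P. So, B. J. Gluckman and S. J. Schiff, *Differentiability Implies Continuity in Neuronal Dynamics*, arXiv preprint (December 1999).

[7] K. Barański, Y. Gutman and A. Śpiewak, Nonlinearity **33**, 4940 (2020); arXiv:2212.13509. The threshold was conjectured by C. G. Schroer, T. Sauer, E. Ott and J. A. Yorke, Phys. Rev. Lett. **80**, 1410 (1998).

[8] K. Barański, Y. Gutman and A. Śpiewak, arXiv:2401.15712.

[9] K. Barański, Y. Gutman and A. Śpiewak, arXiv:2301.11918.

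[10] A. Śpiewak, *On the regularity of time-delayed embeddings with self-intersections*, arXiv:2505.06712.

[11] A. Śpiewak, *On the convergence of the False Nearest Neighbours algorithm*, arXiv:2611.18087.

[12] F. Ledrappier and L.-S. Young, Ann. Math. **122**, 509 and 540 (1985). The facts quoted are in Part II, Sections 7 and 9.

[13] L. Barreira, Ya. Pesin and J. Schmeling, Ann. Math. **149**, 755 (1999).

[14] P. Frederickson, J. L. Kaplan, E. D. Yorke and J. A. Yorke, J. Differential Equations **49**, 185 (1983).

[15] J.-P. Eckmann and D. Ruelle, Rev. Mod. Phys. **57**, 617 (1985); J.-P. Eckmann, S. O. Kamphorst, D. Ruelle and S. Ciliberto, Phys. Rev. A **34**, 4971 (1986).

[16] T. Kempton, *The Scenery Flow for Self-Affine Measures*, arXiv:1505.01663.

[17] S. Ben Ovadia, *Tubular dimension*, arXiv:2402.02496.

[18] M. Hochman and P. Shmerkin, Ann. Math. **175**, 1001 (2012).

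[19] L.-S. Young, Ergodic Theory Dynam. Systems **2**, 109 (1982). A compactly supported measure with almost everywhere constant local dimension has information dimension equal to that constant.
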